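\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{construction}[thm]{Construction}

\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\coNP}{\mathsf{coNP}}
\newcommand{\rd}{\mathit{rd}}

\title{Short Proofs for the Big-O Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The big-O problem asks whether one non-negative weighted automaton is bounded,
on all words, by a constant multiple of another. Chistikov, Kiefer, Murawski and
Purser proved that it is undecidable even for labelled Markov chains, that it is
$\coNP$-complete over a one-letter alphabet, and that Schanuel's conjecture makes
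it decidable for bounded languages.

We give short proofs of these three theorems. Undecidability, including that of
approximating the best constant, is obtained directly from the Post
correspondence problem. Both decision procedures follow from one elementary
estimate for powers of a non-negative matrix. Its proof uses partial fractions
and needs neither Perron--Frobenius theory nor strongly connected components.
\end{abstract}

\maketitle

\section{Introduction}

A weighted automaton assigns a number to every finite word. When the weights are
non-negative rationals, the model includes probabilistic automata and labelled
Markov chains (LMCs). Chistikov, Kiefer, Murawski and Purser~\cite{CKMP22}
proposed comparing two states $s,s'$ of such an automaton up to a constant
factor: is there a $C>0$ with
\[
  f_s(w)\le C\cdot f_{s'}(w)\qquad\text{for every word }w\,?
\]
This is the \emph{big-O problem}. For LMCs, the logarithm of the best constant
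measures the differential privacy of the initial state.

In this paper we reprove, at full strength, the three principal theorems
of~\cite{CKMP22}.
\begin{itemize}
\item The problem is \textbf{undecidable for LMCs}, and the best constant can be
neither compared with a threshold nor approximated (Theorem~\ref{thm:undec}).
The original proof starts from emptiness of probabilistic automata. Ours starts
from the Post correspondence problem and compares $2xy+1$ with $x^2+y^2$.

\item In the \textbf{unary case} the problem is $\coNP$-complete
(Theorem~\ref{thm:unary}). The original proof refines a theorem of Friedland and
Schneider, annotates states with spectral radii, and tests eventual inclusion of
automata. We compute a polynomial-size list of growth rates, after which a
certificate is a single integer.

\item In the \textbf{bounded case} the problem is decidable if Schanuel's
conjecture holds (Theorem~\ref{thm:bounded}). The original proof uses set-valued
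degree functions, automata that detect them, a decomposition of Parikh images,
and two reductions between classes of bounded languages. None of these is needed
here: we multiply the unary estimates together.
\end{itemize}

The idea behind both algorithms is the following. The difficulty in estimating a
linear recurrence sequence from below is that its dominant terms may cancel.
This cannot happen when each term is at least a fixed positive multiple of the
previous one (Lemma~\ref{lem:pole}). The paths that visit a given state at a
given time satisfy such an inequality, because a cycle through that state can be
inserted at that time. Polynomially many such families cover all long paths.

We use no lemma of~\cite{CKMP22}. The external results we need are the
undecidability of the Post correspondence problem, the $\coNP$-hardness of unary
NFA universality, standard polynomial-time algorithms for polynomials, and (as
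in~\cite{CKMP22}) the Macintyre--Wilkie theorem. The further results
of~\cite{CKMP22} on unambiguous and finitely ambiguous automata have short
proofs there, and we do not revisit them.

\subsection*{Related work and sources of the ideas}
From~\cite{CKMP22} we keep the lexicographic comparison of growth rates, the
passage from integer to real exponents, and the use of repetition and of linear
combinations to create a gap. Encoding the Post correspondence problem by a
squared difference is a standard device for probabilistic automata; see
Claus~\cite{Cla81} and the account by Rote~\cite{Rot24}. Blondel and
Tsitsiklis~\cite{BT00} used a restart letter to show that boundedness of matrix
products is undecidable. Our reduction combines these devices without building a
probabilistic automaton on the way.

That entries of powers of a non-negative matrix grow like $\rho^n n^k$ along
residue classes is classical~\cite{SS78}; see~\cite{FS80} for an averaged form,
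and Charlier, Leroy and Rigo~\cite{CLR16} for a proof from Perron's theorem.
Lemma~\ref{lem:growth} gives a short proof of a version with small moduli that
is computable in polynomial time. Sorting paths by a state on a short cycle is
familiar from the Chrobak normal form~\cite{Chr86,Saw13}. Almagor et
al.~\cite{AJM26} recently extended that normal form to the tropical semiring, by
rearranging a single optimal run. Our lemma is an analogue, up to constant
factors, for the sum over all runs.

\section{Preliminaries}

We write $\N=\{0,1,\dots\}$. Rational inputs are given in binary.

\begin{defi}
A \emph{weighted automaton} $\langle Q,\Sigma,M,F\rangle$ has a finite state set
$Q$, a finite alphabet $\Sigma$, a matrix $M(a)\in\Q_{\ge0}^{Q\times Q}$ for each
$a\in\Sigma$, and final states $F\subseteq Q$. Extend $M$ multiplicatively to
words, and put
\[
  f_s(w)=\sum_{t\in F}M(w)_{s,t},\qquad \mathcal L_s=\{w : f_s(w)>0\}.
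\]
The automaton is an \emph{LMC} if the outgoing weights, summed over all letters
and targets, total $1$ at each non-final state and $0$ at each final state.
\end{defi}

For non-negative functions $u,v$ on a set $D$, we write $u\lesssim v$ if
$u\le Cv$ on all of $D$ for some $C>0$. We write $u\asymp v$ if $u\lesssim v$ and
$v\lesssim u$. Both relations are preserved by finite sums and products. They
allow no exceptional points, so $u\asymp v$ forces $u$ and $v$ to have the same
zeros. We say that $s$ is \emph{big-O of} $s'$ if $f_s\lesssim f_{s'}$ on
$\Sigma^*$.

\begin{defi}[\textsc{Big-O Problem}]\mbox{}\\
\begin{tabular}{ll}
\textsc{input} & A weighted automaton and two of its states $s,s'$\\
\textsc{output} & Does $f_s\lesssim f_{s'}$ hold on $\Sigma^*$?
\end{tabular}
\end{defi}

For an LMC let $r(s,s')=\sup_w f_s(w)/f_{s'}(w)$, where $0/0=0$ and $x/0=\infty$
for $x>0$, and let $\rd(s,s')=\max\{r(s,s'),r(s',s)\}$. Thus $s$ is big-O of $s'$
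exactly when $r(s,s')<\infty$. Taking the supremum over sets of words, as
in~\cite{CKMP22}, gives the same value, since the inequalities
$f_s(w)\le Cf_{s'}(w)$ can be summed.

A \emph{linear representation} of a function $h$ on $\Sigma^*$ is an expression
$h(w)=\alpha M(w)\beta$, in which the row vector $\alpha$, the matrices $M(a)$
and the column vector $\beta$ are non-negative and rational. Direct sums give
representations of non-negative rational linear combinations. The next lemma
lets us ignore stochasticity in our lower bounds.

\begin{lem}\label{lem:scale}
From linear representations of $h$ and $h'$ over $\Sigma\ne\emptyset$ one can
construct, in polynomial time, an LMC over $\Sigma$ with states $s,s'$ such that
$r(s,s')=\sup h/h'$ and $r(s',s)=\sup h'/h$.
\end{lem}

\begin{proof}
Fix $a\in\Sigma$. Place the two representations side by side and add states
$s,s',t$, with $t$ the only final state. Add $a$-transitions out of $s$ and $s'$
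weighted by the respective row vectors, and $a$-transitions into $t$ weighted by
the column vectors. Multiply all weights by a rational $\kappa>0$ so small that
no state has total outgoing weight above $1$. Send the missing weight of every
non-final state, on the letter $a$, to a new non-final state with an $a$-loop of
weight $1$. Then $f_s(awa)=\kappa^{|w|+2}h(w)$ and
$f_{s'}(awa)=\kappa^{|w|+2}h'(w)$, and both functions vanish on all other words.
\end{proof}

\section{The big-O problem and its quantitative variants are undecidable}

\begin{thm}\label{thm:undec}
The following hold for LMCs.
\begin{enumerate}
\item The big-O problem is undecidable.
\item Given $\theta$, it is undecidable whether $r(s,s')\le\theta$, and whether
$r(s,s')<\theta$.
\item No algorithm, given $\gamma>0$, finds a $z$ with $|z-r(s,s')|\le\gamma$,
and none finds a $z$ with $1-\gamma\le z/r(s,s')\le1+\gamma$.
\end{enumerate}
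Items \textup{(2)} and \textup{(3)} also hold for $\rd$, and they hold under the
promise that $\rd(s,s')<\infty$.
\end{thm}

We reduce from the Post correspondence problem with a prescribed first pair. An
instance consists of morphisms $g,g'\colon\Gamma^*\to\{1,2\}^*$ and non-empty
words $u,u'\in\{1,2\}^*$. A \emph{solution} is a word $w\in\Gamma^*$ with
$u\,g(w)=u'g'(w)$. The existence of a solution is
undecidable~\cite[Section~8.5]{HU79}.

\begin{construction}
Let $x=x(w)$ and $y=y(w)$ be the positive integers with decimal numerals
$u\,g(w)$ and $u'g'(w)$. Then $w$ is a solution exactly when $x=y$. Appending a
letter $a$ to $w$ changes each of $x,y$ by an affine map whose coefficients are
natural numbers depending only on $a$. Hence the row vector
\[
  e(w)=(1,\;x,\;y,\;x^2,\;xy,\;y^2)
\]
satisfies $e(wa)=e(w)M(a)$ for a computable matrix $M(a)\in\N^{6\times6}$. So the
positive functions $\varphi=2xy+1$ and $\psi=x^2+y^2$ have linear representations
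$e(\varepsilon)M(w)\beta_\varphi$ and $e(\varepsilon)M(w)\beta_\psi$.

Add a letter $\#$ and, for $w_1,\dots,w_k\in\Gamma^*$ with $k\ge1$, put
\[
  \Phi(w_1\#\cdots\#w_k)=\prod_{i=1}^k\varphi(w_i),\qquad
  \Psi(w_1\#\cdots\#w_k)=\prod_{i=1}^k\psi(w_i).
\]
Setting $M(\#)=\beta_\varphi\,e(\varepsilon)$, respectively
$M(\#)=\beta_\psi\,e(\varepsilon)$, gives linear representations of $\Phi$ and
$\Psi$ on $(\Gamma\cup\{\#\})^*$.
\end{construction}

\begin{proof}[Proof of Theorem~\ref{thm:undec}]
Since $\varphi-\psi=1-(x-y)^2$, we have $\varphi(w)>\psi(w)$ exactly when $w$ is
a solution. Put $\tau=\Phi/\Psi$. If there is no solution, then $\tau\le1$
everywhere. If $w$ is a solution, then $\tau$ is unbounded on the words
$w\#\cdots\#w$. Lemma~\ref{lem:scale}, applied to $\Phi$ and $\Psi$, gives~(1).

Now apply that lemma to $h=3\Phi+\Psi$ and $h'=\Phi+\Psi$. We have
\[
  \frac{h}{h'}=3-\frac{2}{\tau+1}\in(1,3),
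\]
so $\rd(s,s')=r(s,s')<\infty$. This value is at most $2$ if there is no solution,
and equals $3$ otherwise. Either threshold test with $\theta=5/2$ separates the
two cases, and so does either kind of approximation with $\gamma=1/10$.
\end{proof}

\section{The unary case is $\coNP$-complete}

\begin{thm}\label{thm:unary}
For $|\Sigma|=1$ the big-O problem is in $\coNP$, and it is $\coNP$-hard already
for LMCs.
\end{thm}

We first prove the growth estimate, which is used again in
Section~\ref{sec:bounded}, and then deduce the two bounds.

\subsection{Growth of matrix powers}

A positive sequence with a rational generating function need not have a single
growth rate, as $2^i+(-2)^i+1$ shows. A one-sided inequality excludes this
behaviour.

\begin{lem}\label{lem:pole}
Let $y_0,y_1,\dots$ be non-negative reals, not all zero, such that
$Y(z)=\sum_i y_iz^i$ is a rational function. Suppose that $y_{i+1}\ge c\,y_i$ for
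some $c>0$ and all $i$. Then $Y$ has a positive real pole. If $R$ is the least
one and $k+1$ is its order, then $y_i=\Theta(R^{-i}i^k)$ as $i\to\infty$.
\end{lem}

\begin{proof}
The $y_i$ are eventually positive, so $Y$ is not a polynomial. Among its poles of
least modulus choose one, $\zeta$, of largest order. Write $R=|\zeta|$ and let
$k+1$ be that order. Partial fractions give $y_i=O(R^{-i}i^k)$.

For the lower bound, let $S(z)=\sum_jS_jz^j$ be the denominator of $Y$, in lowest
terms, with all factors $z-\zeta$ removed. The only pole of $SY$ is $\zeta$, and
its order is $k+1$. So there is a polynomial $p$ of degree $k$ with
\[
  p(i)\,\zeta^{-i}=\sum_jS_j\,y_{i-j}\qquad\text{for all large }i.
\]
As $0\le y_{i-j}\le c^{-j}y_i$, we obtain
$|p(i)|\,R^{-i}\le\bigl(\sum_j|S_j|c^{-j}\bigr)\,y_i$, as required.

Finally, as in Pringsheim's theorem, $|Y(x\zeta)|\le Y(xR)$ for $0\le x<1$.
Letting $x\to1$ shows that $R$ is itself a pole, of order at least $k+1$. By the
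choice of $\zeta$, it is the least positive pole and has order exactly $k+1$.
\end{proof}

We represent a real algebraic number by an integer polynomial and a rational
isolating interval. The following tasks take polynomial
time~\cite[Chapters~8 and~10]{BPR06}: computing determinants and greatest common
divisors over $\Q[z]$, finding the real roots of a polynomial with their
multiplicities, and comparing two real algebraic numbers.

\begin{lem}[Growth lemma]\label{lem:growth}
Given a matrix $A\in\Q_{\ge0}^{d\times d}$ and non-negative rational vectors
$\alpha,\beta$, one can compute in polynomial time a list $T$ of tuples
$(\ell,b,\rho,k)$, with integers $0\le b<\ell\le d$ and $k\ge0$ and with $\rho>0$
algebraic, such that
\[
  \alpha A^n\beta\;\asymp
  \sum_{\substack{(\ell,b,\rho,k)\in T\\ n\equiv b\ (\mathrm{mod}\ \ell)}}\rho^n\,n^k
  \qquad\text{on }\{n : n\ge d^2+d\}.
\]
An empty sum is $0$.
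\end{lem}

\begin{proof}
The number $\alpha A^n\beta$ is the total weight of all paths of length $n$, with
$\alpha$ and $\beta$ weighting the endpoints. Call a state $q$ \emph{cyclic} if
$(A^\ell)_{q,q}>0$ for some $1\le\ell\le d$. For cyclic $q$ and $0\le j<d$, the
paths that are at $q$ at time $j$ have total weight
\[
  W_{j,q}(n)=(\alpha A^j)_q\,(A^{n-j}\beta)_q\qquad(n\ge j).
\]
A path of positive weight and length $n\ge d$ repeats a state during the times
$0,\dots,d$, so it is at a cyclic state at some time $j<d$. Therefore
\begin{equation}\label{eq:cover}
  \alpha A^n\beta\;\le\;\sum_{j,q}W_{j,q}(n)\;\le\;d\cdot\alpha A^n\beta
  \qquad(n\ge d).
\end{equation}
It suffices to estimate each $W_{j,q}$.

Fix $j$ and $q$, and fix one $\ell\in\{1,\dots,d\}$ with $c=(A^\ell)_{q,q}>0$.
For each $n_0\in\{j,\dots,j+\ell-1\}$ consider the sequence
$y_i=W_{j,q}(n_0+\ell i)$. Non-negativity gives
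$(A^{\ell+m}\beta)_q\ge c\,(A^m\beta)_q$ for all $m$, and hence
\[
  y_{i+1}\ge c\,y_i .
\]
Moreover, $y_i$ has the form $\alpha'(A^\ell)^i\beta'$, so its generating
function $Y(z)=\alpha'(I-zA^\ell)^{-1}\beta'$ is rational.

If $Y=0$, this residue class contributes nothing. Otherwise
Lemma~\ref{lem:pole} supplies $R$ and $k$. With $\rho=R^{-1/\ell}$ and
$n=n_0+\ell i$, it gives $y_i=\Theta(\rho^nn^k)$ as $i\to\infty$. By the
Cayley--Hamilton theorem for $A^\ell$, one of $y_0,\dots,y_{d-1}$ is positive, so
$y_i>0$ for all $i\ge d-1$. This covers every $n\ge d^2+d$ in the class, because
$n_0<d+\ell$ gives $i>d^2/\ell-1\ge d-1$. The finitely many initial terms can thus
be absorbed into the constants, and
\[
  W_{j,q}(n)\asymp\rho^nn^k\qquad
  \text{on }\{n\ge d^2+d : n\equiv n_0\ (\mathrm{mod}\ \ell)\}.
\]
We put $(\ell,\,n_0\bmod\ell,\,\rho,\,k)$ into $T$. The estimate now follows
from~\eqref{eq:cover}.

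There are at most $d^3$ triples $(j,q,n_0)$. For each, we compute $Y$ in lowest
terms by Cramer's rule. Then $1/\rho$ is the least positive root of the
denominator of $Y(z^\ell)$, and $k+1$ is its multiplicity. All of this takes
polynomial time.
\end{proof}

From now on, for an automaton with $d$ states, we put
\[
  N=d^2+d,\qquad P=d!\,.
\]
The terms that occur in the sum of Lemma~\ref{lem:growth} depend only on
$n\bmod P$.

\subsection{Upper bound}

Let $\Sigma=\{a\}$. Apply Lemma~\ref{lem:growth} to $f_s(a^n)$ and $f_{s'}(a^n)$,
obtaining lists $T$ and $T'$. Let $\delta(n)$ be the lexicographically largest
pair $(\rho,k)$ over the tuples $(\ell,b,\rho,k)\in T$ with
$n\equiv b\pmod\ell$. If there is no such tuple, let $\delta(n)=\bot$, a symbol
below every pair. Define $\delta'$ from $T'$ in the same way.

On the integers $n\ge N$ of one class modulo $P$, the value $\delta(n)$ is
constant. There $f_s(a^n)\asymp\rho^nn^k$ if this value is $(\rho,k)$, and
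$f_s(a^n)=0$ if it is $\bot$. The same holds for $s'$ and $\delta'$.
Consequently $s$ fails to be big-O of $s'$ if and only if
\begin{itemize}
\item $f_s(a^n)>0=f_{s'}(a^n)$ for some $n<N$, or
\item $\delta(n)>\delta'(n)$ for some $n$ with $N\le n<N+P$.
\end{itemize}
Such an $n$ has polynomially many bits, and the condition on it can be checked in
polynomial time. The problem is therefore in $\coNP$.

\subsection{Lower bound}

It is $\coNP$-hard to decide whether a unary NFA accepts every
word~\cite{SM73}. Let $h=1$, and let $h'(a^n)$ be the number of accepting runs on
$a^n$. The adjacency matrix of the NFA gives a linear representation of $h'$.
Since $h'$ takes integer values, $h\lesssim h'$ exactly when the NFA is
universal. Lemma~\ref{lem:scale} turns this pair into a unary LMC, which
completes the proof of Theorem~\ref{thm:unary}.\qed

\section{Bounded languages: decidability subject to Schanuel's conjecture}
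\label{sec:bounded}

A language is \emph{bounded} if it is contained in $w_1^*\cdots w_m^*$ for some
words $w_1,\dots,w_m$.

\begin{thm}\label{thm:bounded}
If Schanuel's conjecture holds, then the big-O problem is decidable for instances
in which $\mathcal L_s$ is bounded.
\end{thm}

No assumption on $\mathcal L_{s'}$ is needed. We replace both weight functions by
sums of monomials, and then compare these sums over the reals.

\subsection{The real exponential field}

Schanuel's conjecture asserts that $\Q(z_1,\dots,z_n,e^{z_1},\dots,e^{z_n})$ has
transcendence degree at least $n$ whenever $z_1,\dots,z_n\in\mathbb C$ are
linearly independent over $\Q$. We use it only through the following result.

\begin{thm}[Macintyre and Wilkie~\cite{MW96}]\label{thm:mw}
If Schanuel's conjecture holds, then the first-order theory of
$(\R,+,\times,<,\exp)$ is decidable.
\end{thm}

A \emph{monomial} in variables $(x_i)_{i\in J}$ is a product
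$\prod_{i\in J}\rho_i^{x_i}x_i^{k_i}$ with $\rho_i>0$ algebraic and $k_i\in\N$.
Monomials are effectively definable in this structure, since
$\rho^x=\exp(\lambda x)$ for the unique $\lambda$ with $\exp(\lambda)=\rho$.

\begin{lem}\label{lem:round}
Let $G,G'$ be finite, possibly empty, sums of monomials in $(x_i)_{i\in J}$, and
let $P$ and $b_i$ $(i\in J)$ be positive integers. Then $G\lesssim G'$ on the
grid $\prod_{i\in J}(b_i+P\N)$ if and only if
\begin{equation}\label{eq:sentence}
  \exists C>0\;\;\forall x\in\R^J\colon\quad
  \Bigl(\bigwedge_{i\in J}x_i\ge b_i\Bigr)\rightarrow G(x)\le C\cdot G'(x).
\end{equation}
\end{lem}

\begin{proof}
Clearly~\eqref{eq:sentence} implies the inequality on the grid. Conversely, given
$x$ with all $x_i\ge b_i$, let $n$ be the grid point with $n_i\le x_i<n_i+P$ for
all $i$. Then $1\le x_i/n_i\le1+P$, and $\rho^{x_i-n_i}$ lies between $1$ and
$\rho^P$. So replacing $x$ by $n$ changes each monomial by a factor bounded above
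and below by positive constants. As functions of $x$, therefore,
$G(x)\asymp G(n)\lesssim G'(n)\asymp G'(x)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:bounded}}

Find words with $\mathcal L_s\subseteq w_1^*\cdots w_m^*$, for instance by
enumerating tuples of words and testing inclusion of regular languages. Put
$A_i=M(w_i)$, and for $n\in\N^m$ let
\begin{equation}\label{eq:product}
  H(n)=f_s(w_1^{n_1}\cdots w_m^{n_m})
  =\sum_{\substack{q_0,\dots,q_m\in Q\\ q_0=s,\ q_m\in F}}\;
   \prod_{i=1}^m\,(A_i^{n_i})_{q_{i-1},q_i}.
\end{equation}
Define $H'$ from $s'$ in the same way. Since $f_s$ vanishes outside
$w_1^*\cdots w_m^*$, the state $s$ is big-O of $s'$ if and only if
$H\lesssim H'$ on $\N^m$. A word may arise from several vectors $n$, but this
merely repeats an inequality.

For $b\in\{0,\dots,N+P-1\}^m$ let $J=\{i : b_i\ge N\}$ and
\[
  D_b=\{\,n\in\N^m : n_i\in b_i+P\N\text{ for }i\in J,\ \
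  n_i=b_i\text{ for }i\notin J\,\}.
\]
These finitely many sets partition $\N^m$, so it suffices to decide whether
$H\lesssim H'$ on each of them.

Fix $b$, and consider a factor $(A_i^{n_i})_{q_{i-1},q_i}$ of~\eqref{eq:product}
on $D_b$. If $i\notin J$, it is a computable rational constant, so it is either
$0$ or $\asymp1$. If $i\in J$, then $n_i\ge N$ and $n_i\bmod P$ is fixed. By
Lemma~\ref{lem:growth}, the factor is then $\asymp$ a fixed, computable sum of
terms $\rho^{n_i}n_i^k$. Substituting into~\eqref{eq:product} and multiplying
out, we compute a sum of monomials $G$ in $(n_i)_{i\in J}$ with $H\asymp G$ on
$D_b$. Likewise we compute $G'$ with $H'\asymp G'$ on $D_b$.

By Lemma~\ref{lem:round}, $H\lesssim H'$ on $D_b$ if and only if the
sentence~\eqref{eq:sentence} is true. Theorem~\ref{thm:mw} decides this
sentence.\qed

\section{Conclusion}

Both decision procedures rest on one inequality, obtained by inserting a cycle
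into a path, which prevents cancellation in a generating function. Schanuel's
conjecture enters only in deciding the sentences~\eqref{eq:sentence}. We have not
removed it, and the argument does not settle whether the bounded case is
decidable unconditionally.

\end{document}
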